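\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{times}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\eps}{\varepsilon}

\title{The Exact and Parameterized Complexity of Guarding Terrains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The terrain guarding problem asks whether $k$ guards on an $x$-monotone chain with $n$ vertices can see the whole chain. King and Krohn proved it NP-hard and asked whether it is fixed-parameter tractable. We prove that it is W[1]-complete with respect to $k$. We also solve it in time $2^{O(\sqrt n)}$, improving on $2^{O(\sqrt n\log n)}$, and we reduce 3SAT formulas of size $s$ to terrains with $O(s^2)$ vertices, improving on $O(s^3)$. These results hold both for vertex guards and for guards placed anywhere. The hardness results hold even for orthogonal terrains.

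The reduction lets each guard choose among many positions and passes the chosen numbers across a valley by inequalities. It encodes $m$-Clique with $O(m^2)$ guards, which matches the known $n^{O(\sqrt k)}$ algorithm. Our algorithm rests on the fact that some optimal solution has a balanced separator that can be described with $O(\sqrt n)$ bits.
\end{abstract}

\section{Introduction}

A \emph{terrain} $T$ is a polygonal chain whose $n$ vertices have rational coordinates and strictly increasing abscissae. We write $p<q$ if $p$ is to the left of $q$. Two points of $T$ \emph{see} each other if no vertex between them lies strictly above the segment joining them. An \emph{orthogonal terrain} is a weakly $x$-monotone chain whose edges are alternately horizontal and vertical; there too, a line of sight may not pass below the chain.

The \emph{terrain guarding problem} asks whether $k$ guards suffice, and it has three common versions. In the \emph{continuous} version the guards stand anywhere on $T$ and must see all of $T$. In the \emph{discrete} version they stand at vertices and must see all of $T$. In the \emph{dominating set} version they stand at vertices and need only see the vertices. Our running times omit factors polynomial in the input length.

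King and Krohn \cite{KK} proved the problem NP-hard. It has a PTAS, due to Gibson \textit{et al.} \cite{GKKV} and extended to the continuous version by Friedrichs \textit{et al.} \cite{FHKS}. Ashok \textit{et al.} \cite{AFKSZ} solved it in time $n^{O(\sqrt k)}$, and hence in time $2^{O(\sqrt n\log n)}$. They also showed that the dominating set version on orthogonal terrains is fixed-parameter tractable in $k$. Agrawal \textit{et al.} \cite{AKZ} gave a polynomial kernel in the number of reflex vertices. Bonnet and Giannopoulos \cite{BG} proved NP-hardness for orthogonal terrains. They also gave a cubic reduction from 3SAT, which excludes time $2^{o(n^{1/3})}$ under the Exponential Time Hypothesis (ETH).

The art gallery problem in simple polygons is W[1]-hard \cite{BM}. Visibility in terrains is far more restricted, because of the following property \cite{BKM}.

\begin{claim}[Order Claim]
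If $a<b<c<d$ are points of $T$, $a$ sees $c$, and $b$ sees $d$, then $a$ sees $d$.
\end{claim}

We also use the next standard fact and its mirror image.

\begin{claim}\label{slide}
Let $vw$ be an edge and let $p\le v<w$. If $p$ sees a point $q\ne v$ of the edge, then $p$ sees all of $qw$. If $p$ sees $v$ and $w$, then $p$ sees all of $vw$.
\end{claim}
\begin{proof}
Assume $p\neq v$, and put $q=v$ in the second case. In both cases $qw$ lies on or above the line $pq$. A segment from $p$ to $qw$ therefore stays on or above $pq$ and then on or above the edge.
\end{proof}

King and Krohn \cite{KK} left open whether the problem is fixed-parameter tractable. Bonnet and Giannopoulos \cite{BG} repeated the question, asked it for orthogonal terrains, and asked to close the gap between $2^{\Omega(n^{1/3})}$ and $2^{O(\sqrt n\log n)}$. We answer these three questions.
\begin{enumerate}
\item All three versions are W[1]-complete with respect to $k$. Moreover, $m$-Clique reduces to them with $k=O(m^2)$, and 3SAT formulas of size $s$ reduce to them with $n=O(s^2)$ (Theorems \ref{hard} and \ref{member}).
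\item The same reductions exist for the continuous and discrete versions on orthogonal terrains (Theorem \ref{ortho}).
\item All three versions can be solved in time $2^{O(\sqrt n)}$ and polynomial space (Theorem \ref{algo}).
\end{enumerate}
Under ETH, both $n^{O(\sqrt k)}$ and $2^{O(\sqrt n)}$ are thus optimal. Recent work \cite{SH} abandons ETH for the weaker hypothesis that 3SAT cannot be solved in time $2^{O(s^{1-\xi})}$ for any $\xi>0$. We therefore state our lower bounds as unconditional reductions. The weaker hypothesis already makes the exponent $1/2$ of $n$ optimal.

Section 2 reduces constraint satisfaction to a planar network of inequalities, and Section 3 turns the network into a terrain. Section 4 gives the algorithm and Section 5 concludes. Appendix A proves membership in W[1].

\section{Reduction: Overview}

We take the overall layout from King and Krohn \cite{KK}. The terrain is a valley with \emph{chunks} $C_0,C_1,\dots,C_h$ placed alternately on its two sides, and guards in each chunk look across at the next chunk. In \cite{KK} a guard holds one bit. Here it holds a number, and the chunks implement the rows of the following kind of network. The use of inequalities is in the spirit of Grid Tiling with $\le$ \cite{MS}.

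A \emph{network} has rows $1,\dots,h$, each a left-to-right list of gates. The outputs of a row are wired, in order, to the inputs of the next row. Row $1$ has no inputs and row $h$ has no outputs. A wire of \emph{range} $D\ge1$ carries a value in $\{0,\dots,D\}$. Fix $d\ge2$, and let $[\,\cdot\,]$ be $1$ if the enclosed statement holds and $0$ otherwise. There are four kinds of gates.
\begin{enumerate}
\item A \emph{source} has no input and two outputs of range $D$, whose sum must be $D$.
\item A \emph{relay} has an input $a$ and an output $o$ of range $D$. It requires $o\le a$.
\item A \emph{merge} has a left input $b$ and a right input $a$ of range $d-1$, an output $o$ of range $d^2$, and a relation $R$. It requires $o\le\varphi(a,b):=ad+b+[(a,b)\in R]$.
\item A \emph{test} has a left input $b$ and a right input $a$ of range $D$, and no output. It requires $a+b\ge D$.
\end{enumerate}
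The network is \emph{feasible} if some choice of values meets all the requirements.

\begin{lemma}\label{net}
Given relations $R_{ij}\subseteq\{0,\dots,d-1\}^2$ for $m\ge i>j\ge1$, we can build in polynomial time a network with $O(m)$ rows, $O(m)$ gates per row and ranges at most $d^2$. It is feasible if and only if there are $x_1,\dots,x_m$ with $(x_i,x_j)\in R_{ij}$ for all $i>j$.
\end{lemma}
\begin{proof}
We first build a \emph{crossing} of two adjacent wires $b,a$ with a relation $R$. It takes $O(1)$ rows, with relays carrying the idle wires. Merge $b,a$ into $o_1$ using $R$. To the right of $o_1$, let two nested sources of range $d-1$ create the wires $\bar b',\bar a',a',b'$ in this order. Merge $\bar b',\bar a'$ into $o_2$ using the empty relation, and test $o_1+o_2\ge d^2$. The wires $a',b'$ remain, and we regard them as continuing $a$ and $b$. Since $o_2\le d^2-1-(a'd+b')$, we have
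\[
a'd+b'\le ad+b-1+[(a,b)\in R].
\]
So $a'\le a$. If $a'=a$ then $b'\le b$, and if also $b'=b$ then $(a,b)\in R$. Conversely, $a'=a$ and $b'=b$ is feasible whenever $(a,b)\in R$.

Start with $m$ sources of range $d-1$, which give pairs $(x_i,\bar x_i)$ for $i=1,\dots,m$ from left to right. Reverse the order of the pairs by odd-even transposition sort. This takes $m$ rounds of disjoint adjacent swaps and swaps every two pairs once. A swap consists of four crossings. The crossing of $x_i$ with $x_j$ uses $R_{ij}$, and the other three use the full relation. Finally, test $x_i+\bar x_i\ge d-1$ for every $i$.

A solution $x_1,\dots,x_m$ clearly makes the network feasible. For the converse, we show by downward induction on $i$ that the two wires of pair $i$ keep their values. Against a pair with smaller index they play the role of $a$. Against a pair with larger index they play the role of $b$, and $a'=a$ by induction. So they never increase, and the final test shows that they never decrease. Thus $a'=a$ and $b'=b$ at every crossing, and all relations hold.
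\end{proof}

We \emph{pad} the network by inserting two rows of relays between any two consecutive rows.

Next we express each gate other than a source as a list of \emph{clauses}. The clause $(\alpha,\beta,\lambda)$ means ``$a\ge\alpha$ or $b\ge\beta$ or $o\le\lambda$'', where an alternative about a missing wire is false.
\begin{itemize}
\item Relay: $(\infty,\infty,D)$, followed by $(i,\infty,i-1)$ for $i=D,\dots,1$.
\item Merge: $(\infty,\infty,d^2)$, followed by $(i+1,j+1,\varphi(i,j))$ for all $(i,j)\in\{0,\dots,d-1\}^2$ in decreasing lexicographic order.
\item Test: $(i,D-i+1,0)$ for $i=D,\dots,1$.
\end{itemize}
The function $\varphi$ is nondecreasing in lexicographic order. Hence each list is equivalent to its gate, and \emph{both $\alpha$ and $\lambda$ are nonincreasing along each list}. The first clause of a relay or merge is always true. It will serve to force a guard.

\section{Reduction: Gadgets}

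Sections 3.1--3.4 draw each chunk in its own coordinates. Section 3.5 places the chunks in the valley, Section 3.6 proves correctness, and Section 3.7 makes the terrain orthogonal.

\subsection{Sketches and Cells}

The \emph{sketch} $S_t$ of chunk $C_t$ is a chain in the $(X,Y)$-plane. It starts at the origin, with a vertex called the \emph{lamp}. Its edges go strictly to the right, except for some \emph{cliffs} that go straight down. The lower end of a cliff is a \emph{witness}. The \emph{horizon} of a vertex $v$ is
\[
\eta(v)=\max_{v'\text{ before }v}\frac{Y(v')-Y(v)}{X(v)-X(v')},
\]
which is $-\infty$ for the lamp and $+\infty$ for a witness. Put $H_\theta=Y+\theta X$. If $\eta(v)<\theta$, then $H_\theta$ is larger at $v$ than at every earlier vertex. If $\eta(v)>\theta$, it is smaller at $v$ than at some earlier vertex. In the finished terrain, $v$ will overlook the part $X>\eta(v)$ of the next chunk.

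The sketch $S_0$ is just a lamp. For $t\ge1$, the sketch $S_t$ has one \emph{cell} for each gate of row $t$, in order. It also has an \emph{anchor} cell between the two relays fed by each source of row $t-1$. Cell number $j\ge0$ occupies $2j<X\le2j+2$ and has \emph{center} $2j+1$. We write $u$ for the vertex at $X=2j$ that precedes the cell.

Let $M\ge10$ be a polynomially bounded integer that exceeds the number of cells in every sketch, the length of every clause list, and $d^2+3$. Put $\gamma=M^{-5}$ and $\delta=M^{-8}$.

Each cell has an \emph{aim} $\theta$. A source aims at the center of the cell fed by its left output. A relay or merge whose output is the input $a$ of a gate aims at the center of that gate's cell. Any other cell aims $1/M$ lower than the next cell of its sketch, or at $2M+1$ if it is the last. Since the wires preserve order, the aims in a sketch increase in steps of at least $1/M$. Moreover, if a cell $F$ feeds a cell with center $X_0$, then all cells after $F$ have aim at least $X_0+1$. Here a source is also said to feed its anchor.

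\subsection{Source Gadget}

The cell of a source of range $D$ has vertices $s_0,\dots,s_D$. With $s_{-1}=u$, the edge $s_{i-1}s_i$ has width $2/(D+1)$ and slope $-(\theta+i\delta)$.

In every other cell, the chord from $u$ to the last vertex will have slope $-\theta$, and the remaining vertices will lie strictly below it. These chords and the source edges form a strictly concave chain, the \emph{hull} of the sketch.

\paragraph{Local Summary of Source Gadget:} The vertices $s_i$ are the \emph{candidates} of the cell. Candidate $s_i$ stands for left output $D-i$ and right output $i$. Its horizon is $\theta+i\delta<\theta+\gamma$.

\subsection{Valley Gadget}

Relays, merges, tests and anchors all use one gadget. Let $D$ be the range of the output, with $D=0$ for tests and anchors. Let $\lambda_1\ge\dots\ge\lambda_\ell$ come from the clause list; for an anchor put $\ell=1$ and $\lambda_1=0$. In this subsection $(x,y)$ denotes the point $u+(x,y-\theta x)$. The vertices of the cell are, in order,
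\[
c_1,\ p_1,\ c_2,\ p_2,\ \dots,\ c_\ell,\ p_\ell,\ c_{\ell+1},\ z,\ g_0,\ \dots,\ g_D .
\]
Given numbers $1-\gamma<x_1<\dots<x_\ell<x_{\ell+1}=1+\gamma$, which Section 3.4 will fix, put
\begin{gather*}
c_1=(x_1,-1),\qquad p_r=\Bigl(x_r,\ \lambda_r-D-\frac94-\frac r{2\ell}\Bigr),\qquad z=\Bigl(\frac32,\ -D-3\Bigr),\\
g_D=(2,0),\qquad g_{i-1}=g_i-\delta\,(1,\ D+3-i).
\end{gather*}
Let $c_{r+1}$ be the point of the segment $p_rz$ with abscissa $x_{r+1}$. It is lower than $p_r$ by less than $6M\gamma<1/(2\ell)$. So the heights strictly decrease from $c_1$ to $z$, and each $c_rp_r$ is a cliff. The witness $p_r$ represents clause $r$. For a relay or merge, $g_0,\dots,g_D$ are the \emph{candidates}, and $g_i$ stands for output $i$. Tests and anchors have no candidates.

We say that a vertex \emph{strictly sees} another if all vertices between them are strictly below the line joining them. They are \emph{blocked} if some vertex between them is strictly above that line.

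The $g_i$ form a concave arc at height at least $-M^{-6}$. For $|x-1|\le\gamma$, the line $g_{i-1}g_i$ is within $1/100$ of height $i-D-3$, while $p_r$ is within $1/4$ of height $\lambda_r-D-5/2$. If $i>\lambda_r$, then $p_r$ is below this line and $g_{i-1}$ blocks it from $g_i$. If $i\le\lambda_r$, the arc does not obstruct the view from $g_i$ to $c_r$, $p_r$ or $c_{r+1}$. Nor do the other vertices in between, since they are lower than both ends. Finally, $c_r$ blocks all earlier vertices from $p_r$, and $g_D$ blocks all later cells from $p_r$ because the hull is concave.

The horizon of $g_i=(x,y)$ is attained at $u$. Indeed, the earlier vertices of the cell are lower than $g_i$, and those before $u$ have both coordinates negative. Thus $\eta(g_i)=\theta+|y|/x$. For the other vertices of the cell, this expression is a lower bound on the horizon.

\paragraph{Local Summary of Valley Gadget:}
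\begin{enumerate}
\item[(V1)] If $i\le\lambda_r$, then $g_i$ strictly sees $c_r$, $p_r$ and $c_{r+1}$. If $i>\lambda_r$, then $g_i$ is blocked from $p_r$. So are all vertices before $c_r$ and all vertices of later cells.
\item[(V2)] We have $\theta=\eta(g_D)<\dots<\eta(g_0)<\theta+\gamma$. All other vertices of the cell have horizon greater than $\theta+1/2$.
\end{enumerate}

\subsection{Wiring}

Let $p$ be a witness of $S_t$ with clause $(\alpha,\beta,\lambda)$. Let $I(p)$ be the set of candidates of $S_{t-1}$ that stand for a value $a\ge\alpha$ or $b\ge\beta$ on the input wires of this gate. If $p$ is the witness of an anchor, let $I(p)$ consist of all candidates of its source. We want exactly the vertices of $I(p)$ to see $p$ from across the valley.

Suppose the input $a$ comes from a relay, a merge, or the left output of a source. The feeding cell then aims at the center $\theta$ of the cell of $p$. Its candidates for $a=0,1,\dots$ have horizons $\eta_0>\eta_1>\cdots$ in $[\theta,\theta+\gamma)$. Place each witness so that $\eta_a<X(p)$ for $a\ge\alpha$ and $\eta_a>X(p)$ for $a<\alpha$. Since $\alpha$ is nonincreasing along the list, this can be done with increasing abscissae, spaced evenly within each gap. For an anchor, or a relay fed by the right output of a source, simply space the $x_r$ evenly.

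Suppose $I(p)$ is nonempty, with first vertex $v_p$. We claim that, from $v_p$ on, the vertices in $I(p)$ have horizon less than $X(p)$ and all others have horizon greater than $X(p)$. Let $F$ be the last cell that feeds the cell of $p$.
\begin{itemize}
\item The cells after $F$ have aims, and hence horizons, greater than $X(p)$.
\item If $F$ aims at the cell of $p$, the claim holds in $F$ by the choice of $X(p)$ and by (V2).
\item Otherwise $F$ is a source. All its horizons are less than $X(p)$, and $I(p)$ is a final segment of its vertices.
\item If there is an input $b$, then by the padding it comes from the relay cell just before $F$. The members of $I(p)$ there form a final segment of that cell. Their horizons are less than $\theta-1/M+\gamma<X(p)$.
\end{itemize}
This proves the claim. Let $\tau(p)$ be halfway between $H_{X(p)}(v_p)$ and the maximum of $H_{X(p)}$ over the earlier vertices. If $I(p)$ is empty, let $\tau(p)$ be one more than the maximum of $H_{X(p)}$ on $S_{t-1}$.

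\paragraph{Local Summary of Wiring:} Let $v$ be a vertex of $S_{t-1}$. If $v\in I(p)$, then $\eta(v)<X(p)$ and $H_{X(p)}(v)>\tau(p)$. If $v\notin I(p)$, then $\eta(v)>X(p)$ or $H_{X(p)}(v)<\tau(p)$.

\subsection{From the Local to the Global View}

For integers $t$, put $O_t=((-3)^{-t},-t)$ and $e_t=O_t-O_{t+1}$. Then $e_{t-1}=3e_{t+1}-2e_t$, and
\begin{equation}\label{below}
O_s\text{ is strictly below the line }O_tO_{t+1}\text{ if }s\ge t+2\text{, or if }s<t\text{ and }t-s\text{ is even.}
\end{equation}
Indeed, the map $(x,y)\mapsto(-x/3,y-1)$ reduces this to the case $t=0$, where it says $3-4s<3(-3)^{-s}$.

For a small $\eps>0$, \emph{frame $t$} is the coordinate system
\[
A_t(X,Y)=O_t+\eps Xe_t+\tfrac13\eps^2Ye_{t-1}.
\]
The recurrence for $e_t$ gives, for bounded $(X,Y)$ and $\eps\to0$,
\begin{equation}\label{frames}
A_{t-1}^{-1}A_t(X,Y)=\eps^{-1}\bigl(-1+O(\eps),\ X\bigr),\qquad
A_t^{-1}A_{t-1}(X,Y)=\bigl(\eps Y,\ 3\eps^{-2}(1+O(\eps))\bigr).
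\end{equation}

The chunk $C_t$ is $A_t(S_t)$ with one adjustment. For each witness $p$, slide the top of its cliff along the line of the preceding edge until it lies on the segment from $p$ to $A_{t-1}(0,\tau(p))$. By \eqref{frames}, $C_t$ converges to $S_t$ in frame $t$. The quantities $X$, $\eta$ and $H$ will always refer to the sketch.

Call the direction of the sketch order \emph{outward}. It is rightward for even $t$ and leftward for odd $t$. The direction of each cliff tends to that of $-e_{t-1}$, and the direction of every other edge tends to that of $e_t$. Both vectors point outward, so $C_t$ is strictly $x$-monotone for small $\eps$. From left to right the chunks appear as $C_1,C_3,\dots,C_2,C_0$. Joining them by $h$ \emph{connecting edges} gives a terrain $T$. The upper ends of these edges are the lamps of $C_0,\dots,C_{h-1}$.

\begin{lemma}\label{global}
For all sufficiently small $\eps$, the following hold in $T$.
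\begin{enumerate}
\item[(a)] Property (V1) holds within each chunk.
\item[(b)] A vertex $v$ of $C_{t-1}$ strictly sees every non-witness vertex $q$ of $C_t$ with $\eta(v)<X(q)$.
\item[(c)] A witness $p$ of $C_t$ is strictly seen by all of $I(p)$, and is seen by no other vertex outside $C_t$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) holds because (V1) consists of strict orientation tests, and frame $t$ reverses orientation exactly when the chunk runs from right to left.

Let $v\in C_{t-1}$ and $q\in C_t$. Three kinds of vertices lie between them.
\begin{itemize}
\item The vertices of the chunks $C_s$ with $s>t$ are strictly below $vq$, by \eqref{below}.
\item Consider the vertices before $v$ in $C_{t-1}$. In frame $t-1$, the line $vq$ tends to the level line of $H_{X(q)}$ through $v$, by \eqref{frames}. So all of them are strictly below $vq$ if $\eta(v)<X(q)$, and one is strictly above if $\eta(v)>X(q)$.
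\item Consider the vertices before $q$ in $C_t$. In frame $t$, the line $vq$ tends to the vertical through $q$. So those with $X<X(q)$ lie strictly on the side of $O_{t+1}$, which is below $vq$.
\end{itemize}
This proves (b). If $q$ is a witness $p$, one vertex remains, namely the top of its cliff. It lies on the same side of $vp$ as $A_{t-1}(0,\tau(p))$. So it is strictly below $vp$ if $H_{X(p)}(v)>\tau(p)$, and strictly above if $H_{X(p)}(v)<\tau(p)$. The summary of the wiring now gives (c) for $v\in C_{t-1}$.

The line of the cliff of $p$ tends to $O_{t-1}O_t$. By \eqref{below}, all other chunks inward of $C_t$ are strictly below this line, so the top of the cliff blocks them. The line of the other edge at $p$ tends to $O_tO_{t+1}$. By \eqref{below}, all chunks outward of $C_t$ are strictly below this line, so the next vertex blocks them.
\end{proof}

Each condition on $\eps$ prescribes the sign of a rational function of bounded degree whose coefficients have polynomially many bits. By Cauchy's root bound, these signs are constant on an interval $(0,2^{-\mathrm{poly}(M,h)}]$. So $T$ can be computed in polynomial time.

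\subsection{Completing the Reduction}

\begin{claim}\label{dom}
No lamp and no interior point of a connecting edge sees a witness. If an interior point of an edge of a chunk sees a witness, then so does the outer end of that edge.
\end{claim}
\begin{proof}
By Lemma \ref{global}, lamps see no witness. Also, a vertex sees no witness on its outward side, except that the top of a cliff sees its own witness. Let an interior point of an edge $vw$ of a chunk see a witness $p$, where $w$ is the outer end. By Claim \ref{slide}, $w$ sees $p$ if $p$ is on the inward side. Otherwise $v$ sees $p$, and so $p=w$.

For a connecting edge, Claim \ref{slide} likewise shows that one of its ends would see $p$ across the edge. That end is either a lamp or the last vertex of a chunk looking outward, so this is impossible.
\end{proof}

Let $K$ be the number of sources, relays and merges.

\begin{lemma}\label{correct}
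If at most $K$ points of $T$ see all witnesses, then the network is feasible. If the network is feasible, then $K$ candidates see all witnesses, and together with the lamps of $C_0,\dots,C_{h-1}$ they see all of $T$.
\end{lemma}
\begin{proof}
Choose one candidate for each of the $K$ gates. This assigns a value to every wire. By Lemma \ref{global}, all anchor witnesses are seen, and the witness of a clause is seen exactly when the clause is true. So the chosen candidates see all witnesses if and only if the values are feasible.

Now let at most $K$ points see all witnesses. By Claim \ref{dom} we may take them to be vertices. The \emph{key} of a relay or merge is its witness $p_1$, which is seen only from its own cell. The key of a source is the witness of its anchor, which is seen only from the source and anchor cells. These $K$ regions are disjoint, so each contains exactly one guard. A non-candidate vertex sees only witnesses of its own cell. We may therefore replace it by $g_0$ in a relay or merge, and by any candidate of the source if it is in an anchor. This gives one candidate per gate, so the network is feasible.

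Conversely, choose the candidates given by feasible values. By Claim \ref{slide}, it suffices to find for each edge a guard that sees both ends. A connecting edge is seen by its lamp. An edge of $C_t$ with no witness endpoint is seen by the lamp of $C_{t-1}$, by Lemma \ref{global}(b). A candidate that sees $p_r$ also sees $c_r$ and $c_{r+1}$, by Lemma \ref{global}(a) and (b).
\end{proof}

It remains to force the lamps. Replace each connecting edge $vw$, where $w$ is the upper end, by a path $v,v',b,w$. Here $v'$ is the midpoint of $vw$, and $b$ lies under the midpoint of $v'w$. Make $b$ so deep that the rays from $b$ through $v'$ and through $w$ pass above all further vertices; polynomially many bits suffice. Call the result $T'$, and put $k=K+h$.

The lamp $w$ sees the three new edges. So if the network is feasible, $k$ vertices guard $T'$. Conversely, let $k$ points see all vertices of $T'$. A point of $T'$ sees a witness only if the point of $T$ with the same abscissa does. Each of the $h$ vertices $b$ needs a guard on $v'b$ or $bw$, and by Claim \ref{dom} that guard sees no witness. Lemma \ref{correct} applies to the remaining guards.

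\begin{theorem}\label{hard}
In each of its three versions, terrain guarding admits polynomial-time reductions
\begin{enumerate}
\item[(i)] from $m$-Clique in $d$-vertex graphs, with $k=O(m^2)$ and $n=O(m^2d^2)$;
\item[(ii)] from 3SAT formulas of size $s$, with $n=O(s^2)$.
\end{enumerate}
In particular, it is W[1]-hard with respect to $k$.
\end{theorem}
\begin{proof}
The network of Lemma \ref{net} gives $O(m^2)$ cells with $O(d^2)$ vertices each. For (i), let every $R_{ij}$ be the adjacency relation of the graph. For (ii), reduce 3SAT to 3-coloring a graph with $m=O(s)$ vertices in the standard way, and take $d=3$.
\end{proof}

Thus an algorithm with running time $f(k)n^{o(\sqrt k)}$ would solve $m$-Clique in time $f'(m)d^{o(m)}$. Running times $2^{o(\sqrt n)}$ and $2^{O(n^{1/2-\xi})}$ would give $2^{o(s)}$ and $2^{O(s^{1-2\xi})}$ for 3SAT. Each of these contradicts ETH \cite{book}. Also, the PTAS cannot be improved to an efficient PTAS unless $\mathrm{FPT}=\mathrm{W[1]}$, since the ratio $1+1/(k+1)$ decides the problem.

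\subsection{Orthogonal Version}

We start again from $T$. For small $\eps$, cliffs fall and all other edges of a chunk rise in the outward direction. Also, all of $C_{t-1}$ is higher than $C_t$.

For a witness $p_r$ of $C_t$, consider the line from the lamp of $C_{t-1}$ through $c_r$. Let $p_r^+$ be the point where it meets the horizontal line through $p_r$. In frame $t$, both this line and the cliff have $dX/dY=O(\eps^2)$, while horizontal lines have $dX/dY=-\eps/3$. Hence $p_r^+\to p_r$ in frame $t$. We take $\eps$ so small that $p_r^+$ is inward of $c_{r+1}$ and that, for $i\le\lambda_r$, the vertices between $p_r$ and $g_i$ are strictly below the segment $p_r^+g_i$.

With $\eps$ fixed, take a much smaller $\zeta>0$ and build $T^\perp$ as follows.
\begin{enumerate}
\item Replace each edge by a horizontal \emph{tread} at the height of its lower end and a vertical segment under its upper end. Call the latter a \emph{drop} for a cliff and a \emph{riser} otherwise.
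\item Move the riser under each $c_r$, $1\le r\le\ell+1$, inward by $\zeta$. Join its new top $c_r^-$ horizontally to $c_r$.
\item At the foot of the riser under each vertex $z$, and under each lamp of $C_0,\dots,C_{h-1}$, cut a rectangular \emph{slot} of width $\zeta$ and depth $1$ into the tread.
\end{enumerate}
After merging collinear edges, $T^\perp$ is an orthogonal terrain that contains all vertices of $T$ as points. Each witness lies inside a horizontal edge, which we call its \emph{floor}. Let $k$ be $K$ plus the number of slots. All conditions on $\zeta$ below are again sign conditions of bounded degree, so polynomially many bits suffice.

Suppose $k$ points guard $T^\perp$. A point of $T^\perp$ on or below $T$ sees a witness only if the point of $T$ with the same abscissa sees it in $T$. Any other point is within $O(\zeta)$ of some $c_r$, and for small $\zeta$ it sees only witnesses that $c_r$ sees in $T$.

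The middle of the bottom of a slot is seen only from the slot and its riser. A guard there sees no witness. For a lamp this follows from Claim \ref{dom}. For a vertex $z$, Claim \ref{dom} and Lemma \ref{global} leave only the witnesses $p_r$ of its own cell. But the guard is on or below the line $p_rz$, while $c_{r+1}^-$ is strictly above it. So at most $K$ guards see all witnesses, and the network is feasible by Lemma \ref{correct}.

Conversely, let the network be feasible. Place guards at the $K$ candidates of Lemma \ref{correct} and at the top of the riser of each slot. The latter see the slots and the replacements of the connecting edges. Consider a rising edge of $C_t$ whose lower end $v$ is not a witness. The lamp of $C_{t-1}$ strictly sees $v$ from above, so it sees the whole replacement of this edge.

It remains to treat the part from $c_r$ to $c_{r+1}$. The lamp of $C_{t-1}$ sees it from $p_r^+$ outward. The vertex $c_{r+1}$ is on the line $p_rz$, and the vertices between $c_{r+1}$ and $z$ are strictly below that line. So $z$, looking over $c_{r+1}^-$, sees the drop and the floor up to a point that tends to $p_r$ as $\zeta\to0$. The remaining gap is closed by a chosen candidate that sees $p_r$ in $T$. If it is some $g_i$ of the same cell, it sees the floor from the drop to $p_r^+$. If it is in $I(p_r)$, it sees $p_r$ strictly. It then sees the floor outward from a fixed point strictly inward of $p_r$, which suffices for small $\zeta$.

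\begin{theorem}\label{ortho}
Theorem \ref{hard} also holds for the continuous and discrete versions on orthogonal terrains.
\end{theorem}

\section{An Exact Algorithm}

Gibson \textit{et al.} \cite{GKKV} obtained a planar graph from the leftmost and rightmost guards that see each point. Ashok \textit{et al.} \cite{AFKSZ} guess a separator of such a graph, spending $O(\log n)$ bits on each member. We show that the terrain predicts the long edges of the graph well enough for $O(\sqrt n)$ bits in total to suffice.

\subsection{A Canonical Solution}

A \emph{site} is a vertex or an open edge. The \emph{targets} are the open edges, or the vertices in the dominating set version. Visibility regions are closed, so it is enough to cover the targets.

Let $G$ be a solution and $t$ a target. By Claim \ref{slide}, the guards at sites left of $t$ see nested parts of $t$. Let $L(t)$ be the leftmost one among those that see the largest part, provided this part is nonempty. Define $R(t)$ symmetrically. These guards are \emph{responsible} for $t$. Either they cover $t$, or some guard stands on $t$. The Order Claim gives the following fact and its mirror image:
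\begin{equation}\label{nest}
\text{if a guard $a$ sees a point of a site $c$, and $a<b<c<t$, then $L(t)\ne b$.}
\end{equation}

With vertex guards, let $G$ be any optimal solution. The continuous version needs a more careful choice. Call a guard \emph{loose} if it is not at a vertex. Call a solution \emph{normal} if each edge is seen entirely by one guard or is covered by two guards at vertices.

An argument of Friedrichs \textit{et al.} \cite{FHKS} shows that an optimal solution with the fewest loose guards is normal. Indeed, an edge not seen entirely by one guard is covered by a guard $g$ on its left and a guard $g'$ on its right. Here $g$ sees its right end and $g'$ sees its left end. Suppose that $g$, say, is loose, and let $v$ be the left end of its edge. Then $v$ sees all that $g$ sees to the right. By the Order Claim $v$ sees $g'$, and by the Order Claim again $g'$ sees all that $g$ sees to the left of $v$. So $g$ could be moved to $v$, a contradiction.

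The normal optimal solutions form a compact set. Let $G$ be the one whose sorted list of abscissae is lexicographically smallest. A \emph{duty} of $g\in G$ is a target for which $g$ is responsible and which $g$ sees entirely.

\begin{claim}\label{stuck}
We cannot move a loose guard of $G$ to the left along its closed edge, and possibly one later loose guard to the right along its closed edge, so that each duty of the moved guards is still seen entirely by one guard.
\end{claim}
\begin{proof}
The new set would be normal and lexicographically smaller.
\end{proof}

Suppose an interior point of an edge $e$ sees all of a target $t\ne e$. By Claim \ref{slide}, the points of the closed edge that do so form an interval containing the end farther from $t$. Let $\pi(e,t)$ be the other end of this interval; it is computable in polynomial time. By Claim \ref{stuck}, each site holds at most one guard, and we identify a guard with its site when convenient. By the same claim, a loose guard $g$ on $e$ equals $\pi(e,t_g)$ for some duty $t_g$ with $R(t_g)=g$. For a guard at a vertex, put $t_g=g$.

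A \emph{subproblem} $(U,A)$ consists of a set $U$ of $N$ sites and a set $A$ of guards already placed. The task is to complete the cover of the targets in $U$. Let $G_U$ be the set of guards of $G\setminus A$ at sites of $U$. The subproblem is \emph{good} if $A\subseteq G$ and
\begin{enumerate}
\item every guard of $G$ that stands on, or is responsible for, a target in $U$ belongs to $A\cup G_U$;
\item every target for which a guard of $G_U$ is responsible belongs to $U$.
\end{enumerate}
The original problem is good. In the next two subsections we fix a good subproblem, and ``site'' means a site of $U$.

\subsection{Predicting the Faces}

For $g\in G_U$, let $g^+$ be the last target with $L(g^+)=g$, and let $g^-$ be the first target with $R(g^-)=g$. If there is no such target, use $g$ itself. Draw the sites in order on the equator of a sphere, joined in a cycle. Draw an arc $gg^+$ above the equator if $g^+\ne g$, and an arc $g^-g$ below it if $g^-\ne g$. By \eqref{nest}, the arcs do not cross.

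The \emph{faces of $g$} are the at most two faces immediately inside its arcs. The two faces that belong to no guard are \emph{outer}. Let $F(g)$ be the set of sites on the faces of $g$. By \eqref{nest}, it contains every target for which $g$ is responsible.

For each power of two $s<2N$, cut $U$ into \emph{blocks} of $s$ consecutive sites, the last possibly shorter. Fix a block $B$. For a set $Y$ of sites, let $Q(Y)$ consist of the vertices in $B$, the ends of the edges in $B$, and the points $\pi(e,t)$ with $e\in B$ and $t\in Y$. A point $q$ \emph{predicts} the block of the first site after $B$ of which it sees some point. It also predicts the block of the last such site before $B$. Let $Y_0=B$, and let $Y_{i+1}$ be the union of $Y_i$ and the blocks predicted by the points of $Q(Y_i)$. Then $|Y_1|=O(s^3)$ and $|Y_2|=O(s^5)$. Put $P_s(x)=Y_2$ for all $x\in B$. These sets can be computed without knowing $G$.

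\begin{lemma}\label{predict}
For each $s$, all but $O(N/s)$ guards $g\in G_U$ satisfy $F(g)\subseteq P_s(g)$.
\end{lemma}
\begin{proof}
The \emph{type} of $g$ is the triple $(B^-,B,B^+)$ of blocks containing $g^-,g,g^+$. The pairs $\{B,B^+\}$ of distinct blocks form an outerplanar graph on the blocks, and so do the pairs $\{B^-,B\}$. Consider the guards of a block $B$ in order. Since arcs do not cross, the values $B^+\ne B$ change monotonically, and so do the values $B^-\ne B$. The number of types with middle block $B$ is therefore at most a constant times one plus the degrees of $B$ in the two graphs. So there are $O(N/s)$ types.

It now suffices to take a type with guards $g_1<\dots<g_r$, where $r\ge4$, and to treat the guards $g_i$ with $1<i<r$. Call a point \emph{right-clean} if it sees no point of a site strictly between $B$ and $B^+$. Define \emph{left-clean} symmetrically. If $B^+\ne B$, the upper arc of $g_{i+1}$ is nested inside that of $g_i$ and spans all the sites between $B$ and $B^+$. So none of them is in $F(g_i)$, and $g_i$ is right-clean by \eqref{nest}. The same holds on the left, using $g_{i-1}$. Hence $F(g_i)\subseteq B^-\cup B\cup B^+$, and $g_i$ predicts each of $B^-,B^+$ that differs from $B$. It remains to show that $B^-\cup B^+\subseteq Y_2$.

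Put $g=g_2$ and $g'=g_3$. If either is in $Q(Y_1)$, we are done. Otherwise both are loose and $t_g\notin Y_1$, so $B^-\not\subseteq Y_1$. Let $v$ be the leftmost point on the closed edge of $g$ that sees all duties of $g$ in $B$. Let $w$ be the rightmost point on the closed edge of $g'$ that sees all duties of $g'$ in $B$. Both are in $Q(Y_0)$, so $v<g$. By Claim \ref{slide}, $v$ sees all that $g$ sees to the right, and $w$ sees all that $g'$ sees to the left.

The point $w$ is not left-clean, since it would then predict $B^-$. By the Order Claim, $w$ therefore sees all that $g$ sees in $B^-$. If $v$ were not right-clean, it would likewise see all that $g'$ sees in $B^+$. Moving $g$ to $v$ and $g'$ to $w$ would then contradict Claim \ref{stuck}. So $v$ is right-clean, and $B^+\subseteq Y_1$.

Finally, let $w'$ be the rightmost point on the closed edge of $g'$ that sees all duties of $g'$ in $B\cup B^+$. Then $w'\in Q(Y_1)$. If $w'$ were not left-clean, moving $g$ to $v$ and $g'$ to $w'$ would contradict Claim \ref{stuck}. So $w'$ predicts $B^-$, and $B^-\subseteq Y_2$.
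\end{proof}

Let $s(g)$ be the least $s$ with $F(g)\subseteq P_s(g)$. It exists because the largest $s$ gives a single block. With logarithms to base two, Lemma \ref{predict} yields
\begin{equation}\label{squares}
\sum_{g\in G_U}\log^2s(g)=\sum_{j\ge0}(2j+1)\,\bigl|\{g:s(g)>2^j\}\bigr|=O(N).
\end{equation}

\subsection{Separating Walks}

For sites $x,y$, define
\[
\omega(x,y)=[x,y\text{ are consecutive on the cycle}]+\sum_s s^{-6}\bigl([y\in P_s(x)]+[x\in P_s(y)]\bigr),
\]
and let $\rho(x)=\sum_y\omega(x,y)$. Then $\omega\ge(2N)^{-6}$, $\rho\ge1$, and $\sum_x\rho(x)=O(N)$. In particular, $\sum_x\log^2\rho(x)=O(N)$.

A \emph{walk} is a sequence of sites. A step from $x$ to $y$ has \emph{length} $\lceil\log(2\rho(x)/\omega(x,y))\rceil\ge1$. The sum of $2^{-\text{length}}$ over the steps out of a site is at most $1/2$, so its sum over all walks from a site is at most $2$. There are thus at most $2^{\Lambda+1}N$ walks of total length at most $\Lambda$, and depth-first search lists them.

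A \emph{split} along a walk consists of two things. The first is a set $A_0$ of points, each a vertex on the walk or, in the continuous version, a point $\pi(x,y)$ for a step from $x$ to $y$. The second is a partition of $U$ into parts $U_1,U_2$ of size at most $4N/5$, in which consecutive sites that are both off the walk lie in the same part. A walk of length $\Lambda$ has $2^{O(\Lambda)}$ splits.

We use the great-circle method for planar separators \cite{MTTV,ST}, which rests on two facts found in \cite{MTTV}. First, by Koebe's theorem, every simple triangulation of the sphere is the tangency graph of caps with disjoint interiors, and the gaps between the caps correspond to its triangles. Second, for any $N\ge5$ distinct points on the sphere, some M\"obius transformation leaves at most $3N/4$ of them in every open hemisphere.

\begin{lemma}\label{sep}
There are constants $c_0$ and $N_0$ with the following property. If $N\ge N_0$, some walk of length at most $c_0\sqrt N$ has a split such that $A_0\subseteq G_U$ and both subproblems $(U_i,A\cup A_0)$ are good.
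\end{lemma}
\begin{proof}
Subdivide each arc by a midpoint. Add a node in each face and join it to all nodes on the boundary of that face. This gives a simple triangulation. Each $g\in G_U$ \emph{owns} its site, the midpoints of its arcs, and the nodes in its faces.

For each pair of guards of $G_U$ that occurs as $(L(t),R(t))$, select one such target $t$. It is adjacent to the upper face node of $L(t)$ and to the lower face node of $R(t)$. These paths of length two form a simple planar graph on the face nodes. Orient that graph with outdegrees at most five, and let the guard at the tail of each edge own the selected target as well. Each guard now owns $O(1)$ nodes, and each node has at most two owners.

Give each node a \emph{cost}. Each owner $g$ contributes $1+\log s(g)+\log\rho(g)+\log\rho(t_g)$. A site $x$ costs $1+\log\rho(x)$ in addition, and the two outer face nodes cost $\log N$. Each site equals $t_g$ for at most two guards. So by \eqref{squares}, the squares of the costs sum to $O(N)$.

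Take the Koebe caps, mark a point inside the cap of each site, and apply the M\"obius transformation for the marked points. A random great circle meets a cap of angular radius $r\le\pi/2$ with probability $\sin r$. For every cap, the square of the probability is thus at most its area divided by $\pi$, and these squares sum to at most $4$. By the Cauchy--Schwarz inequality, some generic great circle \emph{hits} nodes of total cost $O(\sqrt N)$. It meets each hit cap in one arc, and consecutive hit nodes are adjacent. Every other node lies in one of the two open hemispheres, its \emph{side}. Adjacent nodes that are not hit have the same side.

We turn the sequence of hit nodes into a walk. Represent a site by itself, a midpoint or face node of $g$ by the site of $g$, and an outer face node by any site. Consider two adjacent nodes, neither of them outer. Their representatives are equal, or consecutive on the cycle, or of the form $g,x$ with $x\in F(g)$, where $g$ owns one of the two nodes. In the first two cases $\omega\ge1$, and in the last $\omega(g,x)\ge s(g)^{-6}$. So the length of the step is at most a constant times the cost of the two nodes. This is also true next to an outer node, since every step has length $O(\log N)$. At each hit node, and for each of its owners $g$, add a detour through $g,t_g,g$ and back. By the same bounds, its length is at most a constant times the cost of that node. The whole walk has length $O(\sqrt N)$.

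Let $A_0$ be the set of owners of hit nodes; the detours make this a valid choice. A guard of $G_U\setminus A_0$ has its site and its face nodes on one side. Put each site that is not hit in the part given by its side. If it is a target, this is also the side of its responsible guards in $G_U\setminus A_0$, because it is adjacent to their face nodes.

Now let $t$ be a hit target. If $L(t)$ and $R(t)$ are both in $G_U\setminus A_0$, they have the same side. Otherwise the target selected for this pair would be hit, and one of them would be in $A_0$. So we can put $t$ with its responsible guards in $G_U\setminus A_0$, if it has any. Assign the remaining hit sites arbitrarily. A guard of $G_U$ that stands on a hit site is in $A_0$, so both subproblems are good. Each has at most $3N/4+O(\sqrt N)\le4N/5$ sites.
\end{proof}

\subsection{Completing the Algorithm}

To solve $(U,A)$ when $N<N_0$, try all sets made of vertices in $U$ and, in the continuous version, points $\pi(e,t)$ with $e,t\in U$. Otherwise, try all splits along all walks of length at most $c_0\sqrt N$. For each, solve $(U_1,A\cup A_0)$ and $(U_2,A\cup A_0)$ recursively, and take the union of $A_0$ and the two answers. Return the smallest cover found, or report failure.

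Every set returned completes the cover of the targets in $U$. For a good subproblem, the answer has at most $|G_U|$ guards. In the base case this holds because $G_U$ is among the sets tried. In general it follows from Lemma \ref{sep} by induction. The first call therefore returns an optimal solution. A subproblem of size $N$ makes $2^{O(\sqrt N)}$ calls of size at most $4N/5$, and the exponents form a geometric series.

\begin{theorem}\label{algo}
Each of the three versions of terrain guarding can be solved deterministically in time $2^{O(\sqrt n)}$ and polynomial space.
\end{theorem}

With vertex guards, the proof uses only the Order Claim and the nesting of visible parts of a target. Both hold on orthogonal terrains when points are ordered along the chain, so the bound also applies to vertex guards there.

\section{Conclusion and Future Work}

Terrain guarding is W[1]-complete, and its best running times $n^{O(\sqrt k)}$ and $2^{O(\sqrt n)}$ are now matched by quadratic reductions from Clique and 3SAT. The coordinates in our terrains have polynomially many bits, but the valley narrows exponentially. We do not know whether the same lower bounds hold for terrains drawn on a grid of polynomial size.

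\appendix
\section*{Appendix A: Membership in W[1]}

By Section 4.1, some optimal solution $G$ uses only vertices and, in the continuous version, points $\pi(e,t)$. These are $O(n^2)$ positions. Suppose $|G|\le k$. List the values $L(t)$ that are defined, in the order of the targets. By \eqref{nest}, the list has no subsequence $a,b,a,b$ with $a\ne b$. By the bound for Davenport--Schinzel sequences of order two, it changes value at most $2k-2$ times. The same holds for $R(t)$. Cut the sequence of targets at these changes, and on both sides of each target that holds a guard. This gives at most $6k$ intervals, each covered by at most two guards.

The relation ``positions $g,g'$ cover all targets with index in $[i,j)$'' is computable in polynomial time. So the answer is expressed by an existential first-order sentence over a structure of polynomial size. The sentence quantifies $k$ positions and $6k+1$ cut points, and its length depends only on $k$. Deciding such sentences, parameterized by their length, is in W[1] \cite{FG}. Together with Theorem \ref{hard}, this proves the following.

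\begin{theorem}\label{member}
Each of the three versions of terrain guarding is W[1]-complete with respect to $k$.
\end{theorem}

\end{document}
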